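\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]

\begin{document}
\title{A first moment proof of Okada's theorems on frequently visited sites of the inner boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
How often can a simple random walk on $\mathbb{Z}^d$, $d\ge2$, visit a site while leaving one of its neighbors unvisited? Okada proved that the maximum at time $n$ is almost surely asymptotic to $\beta_d\log n$ for an explicit constant $\beta_d$, and that $n^{1-\delta+o(1)}$ such sites reach a fraction $\delta$ of this maximum. We give a short, self-contained proof of both results. It uses only first moments and the strong Markov property, and it treats all dimensions together.
\end{abstract}

\section{Introduction}

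The study of the most visited sites of a simple random walk on $\mathbb{Z}^d$ goes back to Erd\H{o}s and Taylor \cite{ET}. They showed that the largest number of visits to one site by time $n$ has order $\log n$ for $d\ge3$ and order $(\log n)^2$ for $d=2$. Dembo, Peres, Rosen and Zeitouni \cite{DPRZ} established the sharp constant in the plane. Okada \cite{O} restricted the maximum to the inner boundary of the range, which consists of the visited sites with an unvisited neighbor. He proved that the restricted maximum $M(n)$ satisfies, for every $d\ge2$,
\[
\lim_{n\to\infty}\frac{M(n)}{\log n}=\frac{1}{-\log P(T_0<T_b)}\quad\text{a.s.},
\]
where $T_x$ is the first positive time at which the walk is at $x$, and $b$ is a neighbor of the origin. He also found the growth exponent of the number of frequently visited boundary sites. The purpose of this paper is to give a simpler proof of these two results, stated below as Theorems \ref{m1} and \ref{m2}.

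The upper bounds come from a union bound, as in \cite{ET,O}. The difficulty is in the lower bounds, because a site can leave the boundary as the walk goes on. In \cite{O} they are proved by a variance computation along the times $\exp(n^2)$. The planar case needs a separate argument, in which the probabilities of avoiding one or two points are expanded precisely enough to produce a cancellation beyond the leading order; see \cite[Section 4.4]{O}.

We replace that computation by two first moment arguments. Both concern the set of \emph{unvisited} sites that have a frequently visited neighbor.

First, we stop the walk as soon as this set is large. Each site that the walk approaches has a definite chance of joining the set and staying in it. Since the size of the stopped set is bounded by construction, the expected number of sites approached before stopping is bounded too. It follows that the walk stops early.

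Second, we show that the walk is very unlikely to visit nearly all of any given large set in $n$ steps. By Markov's inequality, each reduction of the unvisited part by a suitable fixed factor has conditional probability bounded away from one. A reduction by a power of $n$ therefore has polynomially small probability.

Neither step requires an estimate of the correlation between two sites. The device of producing many visits from short loops that avoid a neighbor is taken from \cite{O}. Stopping a process at a level and comparing expectations is a standard idea, familiar from Lenglart's inequality \cite{Le}, and the second step was suggested by Matthews' method of covering a set in stages \cite{Ma}. The Green function estimates of Section \ref{prep} are of a classical kind; compare \cite{DE,ET}. Our contribution is the proof of the lower bounds through Lemmas \ref{create} and \ref{survive}.

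We close with some related work. Benjamini, Kozma, Yadin and Yehudayoff \cite{BKYY} connected the size of the inner boundary with the entropy of the range. Okada \cite{O1} proved a law of large numbers for this size, and Deligiannidis, Gou\"ezel and Kosloff \cite{DGK} showed that in the plane it is almost surely asymptotic to a multiple of $n/(\log n)^2$. Cs\'aki, F\"oldes and R\'ev\'esz \cite{CFR} studied the joint behavior of the local times at two neighboring sites in higher dimensions. In \cite{O2}, the variance method of \cite{O} is extended to more general boundaries for $d\ge3$. None of these results is used below.

\section{Framework and Main Results}

Fix $d\ge2$, and let $(S_t)_{t\ge0}$ be a discrete time simple random walk on $\mathbb{Z}^d$ with $S_0=0$. Its range, local times and hitting times are
\[
R(n)=\{S_0,\dots,S_n\},\qquad K(n,x)=\sum_{t=0}^n1_{\{S_t=x\}},\qquad T_x=\inf\{t\ge1:S_t=x\},
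\]
with $\inf\emptyset=\infty$. We write $\mathcal N(x)$ for the set of the $2d$ neighbors of $x$. For $A\subset\mathbb{Z}^d$, we write $\sharp A$ for its cardinality and $\partial A=\{x\in A:\mathcal N(x)\not\subset A\}$ for its inner boundary. Fix $b\in\mathcal N(0)$ and put
\[
p=P(T_0<T_b)\in(0,1),\qquad \beta_d=\frac1{-\log p}.
\]
By symmetry, the choice of $b$ is immaterial. Note that $p^{\beta_d\log n}=1/n$.

The first theorem concerns $M(n)=\max_{x\in\partial R(n)}K(n,x)$.

\begin{thm}[Okada \cite{O}]\label{m1}
For $d\ge2$,
\[
\lim_{n\to\infty}\frac{M(n)}{\log n}=\beta_d\quad\text{a.s.}
\]
\end{thm}

The second concerns the following count, which we define for all $\delta>0$:
\[
\Theta_n(\delta)=\sharp\{x\in\partial R(n):K(n,x)\ge\delta\beta_d\log n\}.
\]

\begin{thm}[Okada \cite{O}]\label{m2}
For $d\ge2$ and $0<\delta<1$,
\[
\lim_{n\to\infty}\frac{\log\Theta_n(\delta)}{\log n}=1-\delta\quad\text{a.s.}
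\]
\end{thm}

The only estimates that we quote are the textbook ones behind P\'olya's theorem (see \cite{Sp}):
\begin{equation}\label{polya}
P(S_{2j}=0)\sim\frac1{\pi j}\quad(d=2),\qquad\qquad \sum_{t\ge0}P(S_t=0)<\infty\quad(d\ge3).
\end{equation}
The letters $c$ and $C$ stand for positive constants that may change from line to line. These constants, the terms $o(1)$ and the meaning of ``large $n$'' in deterministic estimates depend only on $d$ and on the fixed exponents $\alpha,\gamma,\delta$.

\section{The upper bound in Theorem \ref{m1}}

This section is a condensed version of the argument in \cite{O}, included for completeness.

\begin{prop}\label{upper}
Let $\delta>0$ and $\gamma\ge0$ satisfy $\gamma>1-\delta$. Almost surely, $\Theta_t(\delta)<t^\gamma$ for all large $t$.
\end{prop}

\begin{proof}
Let $n\ge4$ and $m=\lceil\delta\beta_d\log(n/2)\rceil$. Let $V_n$ count the pairs $(l,e)$, with $0\le l\le n$ and $e\in\mathcal N(0)$, such that after time $l$ the walk returns at least $m-1$ times to $S_l$ before visiting $S_l+e$. By the strong Markov property,
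\[
EV_n=2d(n+1)p^{m-1}\le Cn^{1-\delta}.
\]
Let $n/2\le t\le n$. Each site $x$ counted by $\Theta_t(\delta)$ gives such a pair: take $l$ to be the time of the first visit to $x$, and choose $e$ with $x+e\notin R(t)$. Hence $\Theta_t(\delta)\le V_n$, and
\[
P\bigl(\Theta_t(\delta)\ge t^\gamma\text{ for some }t\in[n/2,n]\bigr)\le P\bigl(V_n\ge(n/2)^\gamma\bigr)\le Cn^{1-\delta-\gamma}.
\]
Now apply the Borel--Cantelli lemma along $n=2^j$.
\end{proof}

Taking $\gamma=0$, we find that for each $\delta>1$, almost surely $M(t)<\delta\beta_d\log t$ for all large $t$. Thus $\limsup_{t\to\infty}M(t)/\log t\le\beta_d$ a.s.

\section{The lower bound in Theorem \ref{m1}}

\subsection{Reduction to two key lemmas}

\begin{prop}\label{lower}
Let $0<\delta<1$ and $0<\gamma<1-\delta$. Almost surely, $\Theta_t(\delta)\ge t^\gamma/(2d)$ for all large $t$.
\end{prop}

Since $\Theta_t(\delta)>0$ implies $M(t)\ge\delta\beta_d\log t$, this gives $\liminf_{t\to\infty}M(t)/\log t\ge\beta_d$ a.s., which is the remaining half of Theorem \ref{m1}.

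For the rest of this section, fix $\delta$ and $\gamma$ as in the proposition, and fix $\alpha$ with $\gamma<\alpha<1-\delta$. Given a time horizon $n\ge2$, define
\begin{align*}
m&=\lceil\delta\beta_d\log n\rceil,\\
U(t)&=\{y\notin R(t):K(t,x)\ge m\text{ for some }x\in\mathcal N(y)\},\\
\tau&=\inf\{t\ge0:\sharp U(t)\ge n^\alpha\}.
\end{align*}
The first lemma says that $U$ becomes large well before time $n$. The second will show that enough of it then remains unvisited.

\begin{lem}\label{create}
As $n\to\infty$, we have $E[\tau\wedge n]\le n^{\alpha+\delta+o(1)}$.
\end{lem}

\begin{lem}\label{survive}
There is $c>0$ such that, for all large $n$ and every finite $A\subset\mathbb{Z}^d$ with $\sharp A\ge n^\alpha$,
\[
P\bigl(\sharp(A\setminus R(n))\le n^\gamma\bigr)\le n^{-c}.
\]
\end{lem}

\begin{proof}[Deduction of Proposition \ref{lower} from the two lemmas]
By Lemma \ref{create} and Markov's inequality, $P(\tau>n/2)\le n^{\alpha+\delta-1+o(1)}$. On $\{\tau\le n/2\}$, use the strong Markov property at $\tau$ and apply Lemma \ref{survive} to the translate $A=U(\tau)-S_\tau$. Since $\alpha+\delta<1$ and $U(\tau)$ is disjoint from $R(\tau)$, the event
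\begin{equation}\label{event}
\tau\le n/2\quad\text{and}\quad\sharp\bigl(U(\tau)\setminus R(\tau+n)\bigr)>n^\gamma
\end{equation}
has probability at least $1-n^{-c}$ for large $n$.

Suppose that \eqref{event} holds and that $n/2\le t\le n$, so that $\tau\le t\le\tau+n$. Every $y\in U(\tau)\setminus R(\tau+n)$ lies outside $R(t)$ and has a neighbor $x$ with $K(t,x)\ge m\ge\delta\beta_d\log t$. This $x$ is counted by $\Theta_t(\delta)$, and it arises from at most $2d$ sites $y$. Hence $\Theta_t(\delta)\ge t^\gamma/(2d)$. The Borel--Cantelli lemma along $n=2^j$ finishes the proof.
\end{proof}

\subsection{Preparations for the key lemmas}\label{prep}

Put $G_n=\sum_{t=0}^nP(S_t=0)$. By \eqref{polya}, $G_n$ has a finite limit when $d\ge3$, while for $d=2$,
\begin{equation}\label{green}
G_n\sim\frac{\log n}{\pi},\qquad G_{2n}-G_n\to\frac{\log2}{\pi}<1.
\end{equation}
In either case $G_n=O(\log n)$.

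\begin{lem}\label{hit}
The following hold for all large $n$.
\begin{itemize}
\item[(i)] $P(T_b>n)\ge c/\log n$.
\item[(ii)] $E\,\sharp(B\cap R(n))\le(1-\gamma/3)\,\sharp B$ for every finite $B\subset\mathbb{Z}^d$ with $\sharp B\ge n^\gamma$.
\end{itemize}
\end{lem}

\begin{proof}
The strong Markov property at the first visit to $y$ gives
\begin{equation}\label{first}
G_n\,P(y\in R(n))\le EK(2n,y)=\sum_{t=0}^{2n}P(S_t=y).
\end{equation}

(i) By symmetry $P(S_t=b)=P(S_{t+1}=0)$, so for $y=b$ the sum in \eqref{first} equals $G_{2n+1}-1=G_{2n}-1$. Therefore
\[
P(T_b>n)\ge\frac{1-(G_{2n}-G_n)}{G_n}\ge\frac c{\log n}.
\]

(ii) By the Cauchy--Schwarz inequality, for every $y$,
\[
P(S_{2j}=y)=\sum_zP(S_j=z)P(S_j=y-z)\le\sum_zP(S_j=z)^2=P(S_{2j}=0).
\]
Averaging over the neighbors of $y$ gives the same bound for $P(S_{2j+1}=y)$. One of these two probabilities vanishes by parity, so
\[
P(S_{2j}=y)+P(S_{2j+1}=y)\le P(S_{2j}=0).
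\]
Let $s$ be the least odd integer with $s\ge n^{\gamma/2}$. Sum \eqref{first} over $y\in B$, using $P(S_t\in B)\le1$ for $t\le s$ and the last display for $t>s$. This yields
\[
\frac{E\,\sharp(B\cap R(n))}{\sharp B}\le\frac{(s+1)n^{-\gamma}+G_{2n}-G_s}{G_n}.
\]
The right side does not depend on $B$. It tends to $1-\gamma/2$ if $d=2$, and to $0$ if $d\ge3$.
\end{proof}

\subsection{Proof of Lemma \ref{create}}

Write $\sigma=\tau\wedge n$. For $y\ne0$, let $H_y=\inf\{t\ge0:S_t\in\mathcal N(y)\}$. The walk can visit $y$ only after time $H_y$. Call a site $y\neq0$ \emph{good} if $H_y\le\sigma$ and the walk
\begin{itemize}
\item visits $S_{H_y}$ at least $m$ times during $[H_y,H_y+m^2]$, and
\item does not visit $y$ during $[H_y,H_y+n]$.
\end{itemize}
We bound the number $N$ of good sites in two ways.

The event $\{H_y\le\sigma\}$ is determined by the walk up to time $H_y$, because $\sigma$ is a stopping time. So the strong Markov property at $H_y$ and lattice symmetry give
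\[
P(y\text{ is good})=r\,P(H_y\le\sigma),\qquad\text{where } r=P\bigl(K(m^2,0)\ge m,\ T_b>n\bigr).
\]
The event defining $r$ occurs if the walk first makes $m$ excursions from $0$, each of length at most $m$ and avoiding $b$, and then avoids $b$ for $n$ more steps. Since $P(T_0<T_b,\,T_0\le m)\to p$ as $n\to\infty$, Lemma \ref{hit}(i) gives
\[
r\ge P(T_0<T_b,\,T_0\le m)^m\,P(T_b>n)=n^{-\delta+o(1)}.
\]
Every $y\in R(\sigma)\setminus\{0\}$ has $H_y\le\sigma$. Summing over $y$, we obtain
\begin{equation}\label{many}
EN\ge r\,\bigl(E\,\sharp R(\sigma)-1\bigr).
\end{equation}

In the other direction, a good site $y$ is unvisited at time $\sigma$, since $\sigma\le H_y+n$. It therefore belongs to $U(\sigma)$ unless $\sigma-m^2<H_y\le\sigma$, and there are at most $2dm^2$ sites of the latter kind. Moreover, only neighbors of $S_t$ can enter $U$ at time $t$, so $\sharp U(\sigma)\le n^\alpha+2d$ by the definition of $\tau$. Thus
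\begin{equation}\label{few}
N\le n^\alpha+2d+2dm^2.
\end{equation}
Together, \eqref{many} and \eqref{few} give $E\,\sharp R(\sigma)\le n^{\alpha+\delta+o(1)}$.

Finally, all visits to a site $x$ up to time $\sigma$ take place within $n$ steps of the first one. The strong Markov property at that first visit gives $EK(\sigma,x)\le G_nP(x\in R(\sigma))$. Hence
\[
E[\sigma+1]=\sum_xEK(\sigma,x)\le G_n\,E\,\sharp R(\sigma)\le n^{\alpha+\delta+o(1)},
\]
as required. \qed

\subsection{Proof of Lemma \ref{survive}}

Let $q=\lceil6/\gamma\rceil$ and $\rho=1-1/q$, so that $1-\gamma/3\le\rho^2$. By Lemma \ref{hit}(ii) and Markov's inequality, for large $n$ and every finite $B$ with $\sharp B\ge n^\gamma$,
\begin{equation}\label{stage}
P\bigl(\sharp(B\cap R(n))\ge\rho\,\sharp B\bigr)\le\rho.
\end{equation}
By translating $B$, we see that the same holds for a walk with any starting point.

Let $a=\lceil n^\gamma\rceil$, and let $J$ be the largest integer with $aq^J<n^\alpha$. Then $J\sim(\alpha-\gamma)\log n/\log q$. Define the stopping times
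\[
\sigma_i=\inf\{t\ge0:\sharp(A\setminus R(t))=aq^{J-i}\},\qquad 0\le i\le J.
\]
The quantity $\sharp(A\setminus R(t))$ is at least $\sharp A-1\ge aq^J$ at time $0$, and at each step it stays the same or drops by one. Hence $\sigma_0\le\dots\le\sigma_J$, and $\sharp(A\setminus R(n))\le n^\gamma$ implies $\sigma_J\le n$.

Let $0\le i<J$. On $\{\sigma_i\le n\}$, the set $B=A\setminus R(\sigma_i)$ has $aq^{J-i}\ge n^\gamma$ points. For $\sigma_{i+1}\le n$ to hold, the walk must visit $\rho\,\sharp B$ of them in the $n$ steps after $\sigma_i$. By \eqref{stage} and the strong Markov property,
\[
P(\sigma_{i+1}\le n)\le\rho\,P(\sigma_i\le n).
\]
Therefore $P(\sigma_J\le n)\le\rho^J\le n^{-c}$ for large $n$. \qed

\section{Proof of Theorem \ref{m2}}

Fix $0<\delta<1$. For each rational $\epsilon\in(0,1-\delta)$, apply Proposition \ref{upper} with $\gamma=1-\delta+\epsilon$ and Proposition \ref{lower} with $\gamma=1-\delta-\epsilon$. Almost surely, for all large $n$,
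\[
\frac{1}{2d}\,n^{1-\delta-\epsilon}\le\Theta_n(\delta)\le n^{1-\delta+\epsilon}.
\]
Taking logarithms and letting $\epsilon\downarrow0$ proves the theorem. \qed

\begin{thebibliography}{99}

\bibitem{BKYY} I. Benjamini, G. Kozma, A. Yadin and A. Yehudayoff, Entropy of random walk range, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 46 (2010), 1080--1092.

\bibitem{CFR} E. Cs\'aki, A. F\"oldes and P. R\'ev\'esz, Joint asymptotic behavior of local and occupation times, arXiv:math/0511049.

\bibitem{DGK} G. Deligiannidis, S. Gou\"ezel and Z. Kosloff, Boundary of the range of a random walk and the F\"olner property, arXiv:1810.10454.

\bibitem{DPRZ} A. Dembo, Y. Peres, J. Rosen and O. Zeitouni, Thick points for planar Brownian motion and the Erd\H{o}s--Taylor conjecture on random walk, \emph{Acta Math.} 186 (2001), 239--270.

\bibitem{DE} A. Dvoretzky and P. Erd\H{o}s, Some problems on random walk in space, \emph{Proc. Second Berkeley Symp. Math. Statist. Probab.} (1951), 353--367.

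\bibitem{ET} P. Erd\H{o}s and S. J. Taylor, Some problems concerning the structure of random walk paths, \emph{Acta Math. Acad. Sci. Hungar.} 11 (1960), 137--162.

\bibitem{Le} E. Lenglart, Relation de domination entre deux processus, \emph{Ann. Inst. H. Poincar\'e Sect. B} 13 (1977), 171--179.

\bibitem{Ma} P. Matthews, Covering problems for Markov chains, \emph{Ann. Probab.} 16 (1988), 1215--1228.

\bibitem{O} I. Okada, Frequently visited sites of the inner boundary of simple random walk range, \emph{Stochastic Process. Appl.} 126 (2016), 1412--1432; arXiv:1409.8368.

\bibitem{O1} I. Okada, The inner boundary of random walk range, \emph{J. Math. Soc. Japan} 68 (2016), 939--959.

\bibitem{O2} I. Okada, Topics and problems on favorite sites of random walks, arXiv:1606.03787.

\bibitem{Sp} F. Spitzer, \emph{Principles of Random Walk}, 2nd ed., Springer, 1976.

\end{thebibliography}
\end{document}
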